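\documentclass[11pt]{article}
\usepackage{a4}
\usepackage{tikz}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{float}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Short proofs of sum-product estimates for real and complex numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Balog and Roche-Newton proved that every finite set $A$ of positive reals satisfies
$$\left|\frac{A+A}{A+A}\right|\geq 2|A|^2-1.$$
We give a short proof by counting the gaps in this set: each point of $A\times A$ receives two gaps of its own. We then recover their bound $|4^{k-1}A^{(k)}|\geq|A|^k$. We also prove the complex versions of both estimates, using nearest neighbours in place of a minimal spanning tree.
\end{abstract}

\section{Introduction}

For finite sets $A$ and $B$ of numbers, write
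$$A+B:=\{a+b:a\in A,\ b\in B\},\qquad AB:=\{ab:a\in A,\ b\in B\},$$
and let $A/B$ be the set of quotients $a/b$ with $b\neq0$. The sets of sums and of products of $k$ elements of $A$ are denoted by $kA$ and $A^{(k)}$. We write $X\gg Y$ if $X\geq cY$ for an absolute constant $c>0$.

Erd\H{o}s and Szemer\'edi \cite{ES} conjectured that, for a set $A$ of integers, one of $A+A$ and $AA$ has size $|A|^{2-o(1)}$. Over the reals, Solymosi \cite{solymosi} obtained the exponent $4/3-o(1)$ by studying the lines through the origin that meet $A\times A$. Bloom, Sawin, Schildkraut and Zhelezov \cite{BSSZ} have recently shown that the real form of the conjecture is false.

Quadratic growth does hold for some sets built from both operations. For positive reals, Balog \cite{balog} showed that $|4(AA)|\geq\frac12|A|^2$, and the main theorem of Balog and Roche-Newton \cite{BRN} is the inequality
\begin{equation}\label{result1}
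\left|\frac{A+A}{A+A}\right|\geq 2|A|^2-1,
\end{equation}
which is an equality for $A=\{1,2,3\}$. Roche-Newton \cite{RN} and Lund \cite{lund} later found stronger bounds when $A/A$ is small, by adding incidence theory and probabilistic arguments to the method of \cite{BRN}.

The proof of \eqref{result1} in \cite{BRN} is elementary and has several stages. It orders the lines through the origin and the points on each line, and builds a monotone chain of sums between every two neighbouring lines. It then adds up the lengths of the chains, corrects for the two extreme lines, and makes up the remaining deficit with the slopes of the lines themselves. The shorter account in \cite[Section 2]{RN} reaches only $|A|^2-1$, and the full bound is left there to a refinement.

The purpose of this paper is to prove \eqref{result1} without those stages. The set in question cuts the real line into gaps, one more in number than its elements, so \eqref{result1} says that there are at least $2|A|^2$ gaps. We attach an interval to each point of $A\times A$, by the same rule for every point. Any two of these intervals are disjoint or strictly nested, so their first and last gaps are all different. There is no need to order the lines or to count the points on them, and there are no correction terms.

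The interpretation by slopes and the mediant inequality come from \cite{solymosi} and \cite{BRN}. The way the slope of a sum changes when one summand is lengthened is also used in \cite{BRN}; here it is a second instance of the mediant inequality. To the best of our knowledge, the intervals and the count of gaps are new.

It is deduced in \cite{BRN} that
\begin{equation}\label{result2}
|4^{k-1}A^{(k)}|\geq|A|^k,
\end{equation}
and both estimates are extended there to complex numbers, with smaller constants, using the spanning tree construction of Konyagin and Rudnev \cite{KR}. We prove these statements too. Our proof of \eqref{result2} is Balog's argument \cite{balog}, as applied in \cite{BRN}, and is included for completeness. In the complex case we replace the tree by the nearest neighbour argument of Solymosi and Wong \cite{SW}, which goes back to \cite{solymosi2}. Section 2 treats real sets and Section 3 treats complex sets. No result from the literature is assumed.

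\section{The Real Setting}

Write $R(p):=p_2/p_1$ for the slope of a vector $p=(p_1,p_2)$, and $R(X):=\{R(p):p\in X\}$. We have
\begin{equation}\label{mediant}
R(p+q)=\frac{p_1R(p)+q_1R(q)}{p_1+q_1}.
\end{equation}
This gives the \emph{mediant inequality}: if $p$ and $q$ have positive coordinates and different slopes, then $R(p+q)$ lies strictly between $R(p)$ and $R(q)$.

\begin{theorem}\label{main1}
Every finite set $A$ of positive reals satisfies
$$\left|\frac{A+A}{A+A}\right|\geq 2|A|^2-1.$$
\end{theorem}

\begin{proof}
Put $P:=A\times A$ and $Q:=\frac{A+A}{A+A}=R(P+P)$. Call the $|Q|+1$ components of $\mathbb{R}\setminus Q$ \emph{gaps}. For $p\in P$, let
\begin{center}
$I_p$ be the largest open interval containing $R(p)$ and no other element of $R(p+P)$.
\end{center}
The finite endpoints of $I_p$ lie in $Q$, and so does its interior point $R(p)=R(p+p)$. Hence $I_p$ contains at least two gaps. Give the first and the last of them to $p$. We check that distinct points $p,q\in P$ never receive the same gap.

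If $R(p)\neq R(q)$, then $R(p+q)$ lies strictly between $R(p)$ and $R(q)$, and so belongs to neither $I_p$ nor $I_q$. It therefore separates the two intervals.

If $R(p)=R(q)$, we may write $p=(a,b)$ and $q=\lambda p$ with $\lambda>1$. Adding the points $(a,\lambda b),(\lambda a,b)\in P$ to $p$ gives slopes on both sides of $R(p)$, so $I_p$ is bounded. Each of its endpoints has the form $R(p+v)$ with $v\in P$. The vector
$$q+v=(\lambda-1)p+(p+v)$$
has slope strictly between $R(p)=R(q)$ and that endpoint, and so this slope is not in $I_q$. Thus both endpoints of $I_q$ are elements of $Q$ inside $I_p$, and $I_q$ misses the first and last gaps of $I_p$.

It follows that $|Q|+1\geq2|P|=2|A|^2$.
\end{proof}

\begin{figure}[H]
\centering
\begin{tikzpicture}[font=\scriptsize, x=0.72cm, y=0.7cm]
\draw[<->] (-0.2,0) -- (18.2,0);
\foreach \xx/\nn/\dd in {1/1/3,2/2/5,3/1/2,4/3/5,5/2/3,6/3/4,7/4/5,8/5/6,9/1/1,10/6/5,11/5/4,12/4/3,13/3/2,14/5/3,15/2/1,16/5/2,17/3/1}
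{
\fill (\xx,0) circle (1.4pt);
\node[below] at (\xx,0) {$\frac{\nn}{\dd}$};
}
\foreach \xl/\xr/\hh/\pa/\pb in {0/2/1/3/1,2/4/1/2/1,4/6/1/3/2,6/12/3/1/1,7/11/2/2/2,8/10/1/3/3,12/14/1/2/3,14/16/1/1/2,16/18/1/1/3}
{
\draw (\xl+0.1,\hh) -- (\xr-0.1,\hh);
\draw[line width=2pt] (\xl+0.1,\hh) -- (\xl+0.9,\hh);
\draw[line width=2pt] (\xr-0.9,\hh) -- (\xr-0.1,\hh);
\node[above] at ({(\xl+\xr)/2},\hh) {$I_{(\pa,\pb)}$};
}
\end{tikzpicture}
\caption{The nine intervals for $A=\{1,2,3\}$, with their first and last gaps in bold (not to scale). Each of the $18$ gaps is used exactly once.}
\end{figure}

The endpoints of $I_p$ need not come from neighbouring lines, so the elements of $Q$ found here can differ from those in \cite{BRN}. For $A=\{1,3,4\}$ and $p=(1,3)$, the left endpoint is $R(p+(1,1))=2$, whereas the next line below $p$ has slope $4/3$ and yields only $7/4$.

To pass to iterated sums and products, write $D_k:=4^{k-1}A^{(k)}$ and $S:=A+A$. Expanding brackets shows that, for real or complex $A$,
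\begin{equation}\label{expand}
SD_k+SD_k\subseteq D_{k+1}.
\end{equation}

\begin{theorem}\label{main2}
For every finite set $A$ of positive reals and every integer $k\geq1$,
$$|4^{k-1}A^{(k)}|\geq|A|^k.$$
\end{theorem}

\begin{proof}
We may assume that $|A|\geq2$. By Theorem \ref{main1}, the set $Q=R(S\times S)$ has at least $2|A|^2-2\geq|A|^2$ bounded gaps. For each such gap, choose $p,q\in S\times S$ whose slopes are its endpoints. The $|D_k|^2$ vectors $dp+eq$ with $d,e\in D_k$ are distinct, because $p$ and $q$ are linearly independent. Their slopes lie in the gap, so different gaps give different vectors. By \eqref{expand}, all of them belong to $D_{k+1}\times D_{k+1}$. Hence $|D_{k+1}|^2\geq|A|^2|D_k|^2$, and the result follows by induction from $D_1=A$.
\end{proof}

\section{The Complex Case}

We keep the notation $R(p)$ for $p\in\mathbb{C}^2$ with $p_1\neq0$. The next lemma takes the place of the mediant inequality. It is a planar form of the argument in \cite[Section 2]{SW}.

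\begin{lemma}\label{five}
Let $\Lambda\subset\mathbb{C}$ be finite with $|\Lambda|\geq2$. For each $r\in\Lambda$, fix a point $r^*$ of $\Lambda\setminus\{r\}$ nearest to $r$. Then, for any $z\in\mathbb{C}$, there are at most five $r\in\Lambda$ for which one can find $p,q\in\mathbb{C}^2$ with
$$R(p)=r,\qquad R(q)=r^*,\qquad \operatorname{Re}(p_1/q_1)>0,\qquad R(p+q)=z.$$
\end{lemma}

\begin{proof}
For such an $r$, the identity \eqref{mediant} gives
\begin{equation}\label{shift}
z-r=\frac{r^*-r}{1+p_1/q_1},
\end{equation}
so $0<|z-r|<|r^*-r|$. If $r$ and $s$ are two such elements, then $|r-s|$ therefore exceeds both $|z-r|$ and $|z-s|$. Consequently the directions from $z$ to $r$ and to $s$ make an angle greater than $\pi/3$. At most five directions in the plane can have this property pairwise.
\end{proof}

\begin{theorem}\label{main3}
Every finite set $A\subset\mathbb{C}$ with $|A|\geq2$ satisfies
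$$\left|\frac{A+A}{A+A}\right|\geq\frac{|A|(|A|-1)}{20}\gg|A|^2.$$
\end{theorem}

\begin{proof}
One of the four half-open quadrants of $\mathbb{C}\setminus\{0\}$ contains a set $A'\subseteq A$ with $|A'|\geq(|A|-1)/4$. Any quotient of two elements of $A'$ has positive real part. Put $P:=A'\times A$ and $\Lambda:=R(P)$, so that $|\Lambda|\geq|A|\geq2$.

For each $r\in\Lambda$, fix $q\in P$ of slope $r^*$, and send every $p\in P$ of slope $r$ to $z=R(p+q)\in\frac{A+A}{A+A}$. Given $z$, Lemma \ref{five} leaves at most five choices for $r$. Once $r$ is known, \eqref{shift} determines $p_1$, and hence $p$. The map is thus at most five-to-one, and its image has at least $|P|/5$ elements.
\end{proof}

\begin{theorem}\label{main4}
There is an absolute constant $c>0$ such that, for every finite set $A\subset\mathbb{C}$ and every integer $k\geq1$,
$$|4^{k-1}A^{(k)}|\geq c^{k-1}|A|^k.$$
\end{theorem}

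\begin{proof}
We always have $|D_k|\geq|A|$, so by taking $c\leq1/13$ we may assume that $|A|\geq14$. Then $Q=\frac{A+A}{A+A}$ has more than eight elements, by Theorem \ref{main3}. For each $r\in Q$, fix $p^{(r)}\in S\times S$ of slope $r$.

Divide $\mathbb{C}\setminus\{0\}$ into eight half-open sectors of angle $\pi/4$. Choose $\Lambda\subseteq Q$ with $|\Lambda|\geq|Q|/8>1$ such that the first coordinates of the $p^{(r)}$, $r\in\Lambda$, lie in one sector. Also choose $D\subseteq D_k$ lying in one sector, with $|D|\geq(|D_k|-1)/8$. By \eqref{expand}, the rule
$$(r,d,e)\mapsto dp^{(r)}+ep^{(r^*)}$$
maps $\Lambda\times D\times D$ into $D_{k+1}\times D_{k+1}$. The first coordinates of the two summands differ in argument by less than $\pi/2$. By Lemma \ref{five}, the slope of the sum therefore leaves at most five choices for $r$. Given $r$, the sum determines $d$ and $e$ by linear independence. Using Theorem \ref{main3} again, we obtain
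$$|D_{k+1}|^2\geq\tfrac15|\Lambda||D|^2\gg|A|^2|D_k|^2,$$
and induction on $k$ finishes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{balog} A. Balog, A note on sum-product estimates, \emph{Publ. Math. Debrecen} 79 (2011), 283--289.

\bibitem{BRN} A. Balog and O. Roche-Newton, New sum-product estimates for real and complex numbers, \emph{Discrete Comput. Geom.} 53 (2015), 825--846; arXiv:1402.5775.

\bibitem{BSSZ} T. F. Bloom, W. Sawin, C. Schildkraut and D. Zhelezov, The sum-product conjecture is false for real numbers, arXiv:2605.28781 (2026).

\bibitem{ES} P. Erd\H{o}s and E. Szemer\'edi, On sums and products of integers, in \emph{Studies in Pure Mathematics}, Birkh\"auser, Basel, 1983, 213--218.

\bibitem{KR} S. V. Konyagin and M. Rudnev, On new sum-product-type estimates, \emph{SIAM J. Discrete Math.} 27 (2013), 973--990; arXiv:1207.6785.

\bibitem{lund} B. Lund, An improved bound on $(A+A)/(A+A)$, \emph{Electron. J. Combin.} 23(3) (2016), P3.46; arXiv:1606.03468.

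\bibitem{RN} O. Roche-Newton, If $(A+A)/(A+A)$ is small then the ratio set is large, \emph{J. London Math. Soc.} 93 (2016), 83--100; arXiv:1507.07672.

\bibitem{solymosi2} J. Solymosi, On sum-sets and product-sets of complex numbers, \emph{J. Th\'eor. Nombres Bordeaux} 17 (2005), 921--924.

\bibitem{solymosi} J. Solymosi, Bounding multiplicative energy by the sumset, \emph{Adv. Math.} 222 (2009), 402--408; arXiv:0806.1040.

\bibitem{SW} J. Solymosi and C. Wong, An application of kissing number in sum-product estimates, arXiv:1709.08758 (2017).

\end{thebibliography}

\end{document}
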